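\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thmu}{Theorem}
\newtheorem*{mainthm}{Summary of Main Results}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\bB}{{\mathcal B}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\title{A Converse to the Planar Torsion Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Planar torsion prevents a contact $3$-manifold from having strong symplectic
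fillings, and under a homological condition also weak ones. We sharpen this
obstruction and prove a converse. If a spinal open book has enough
right-handed boundary twisting, then a nonzero class $\Omega \in H^2(M;\RR)$
comes from a weak filling if and only if every planar page has at least two
boundary circles on spine components where $\Omega$ is not exact. The same
holds for $\Omega=0$ if the open book is not symmetric. No twisting is needed
where $\Omega$ is not exact. As a consequence we determine which
$S^1$-invariant contact circle bundles with nonempty dividing set are weakly
fillable, answering a question of Niederkr\"uger and Wendl. We also show that
planar $1$-torsion is equivalent to Giroux torsion. The main tool is an
explicit construction of a positive and a negative contact structure
dominated by one closed $2$-form in a prescribed cohomology class.
\end{abstract}

\maketitle
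\tableofcontents

\section{Introduction}

\subsection{Summary of main results}

Let $(M,\xi)$ be a closed $3$-manifold with a positive cooriented contact
structure. A compact symplectic manifold $(W,\omega)$ with oriented boundary
$M$ is a \emph{weak filling} if $\omega|_\xi>0$. We call it an
\emph{$\Omega$-filling} if in addition $\omega|_{TM}$ represents
$\Omega \in H^2(M;\RR)$. By \cite[Prop.~3.1]{El1}, a $0$-filling can be
deformed near the boundary into a \emph{strong filling}, one in which $\omega$
has a primitive near $M$ restricting to a contact form for~$\xi$. The weak and
strong filling problems are therefore both contained in the question of which
classes $\Omega$ occur.

The classical local obstructions are overtwisted disks and Giroux torsion.
Wendl placed them at the bottom of a hierarchy, defined by summing open books
along their bindings.

\begin{thmu}[\cite{W1,W2}]
A closed contact $3$-manifold with planar torsion has no strong filling, and
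its ECH contact invariant vanishes. If the torsion is fully separating, then
there is no weak filling and the twisted invariant vanishes too. Planar
$0$-torsion is equivalent to overtwistedness, and Giroux torsion implies planar
$1$-torsion.
\end{thmu}

Niederkr\"uger and Wendl \cite{NW} treated one class $\Omega$ at a time, and
Lisi, Van Horn-Morris and Wendl \cite{LVW1,LVW2} extended the obstruction to
\emph{spinal} open books. Their hypothesis is that $\Omega$ is exact on every
spine component meeting some planar page. The fillings that satisfy this
hypothesis are described in \cite{LVW2,MRW}.

Much less is known when the hypothesis fails. Weak fillings have been
constructed for the tight $3$-tori \cite{Gi2}, for torus bundles \cite{DG}, and
by splicing along nonseparating tori \cite{NW}. For ordinary open books of
positive genus with large boundary twisting, they come from taut foliations
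\cite{HKM,KaR,KzR}. Niederkr\"uger and Wendl asked how sharp their
homological condition is, and pointed out that this is undecided even for
$S^1$-invariant contact structures on $S^1\times\Sigma$
\cite[Question~1]{NW}. We prove the following; precise statements are in
\S\ref{subsec:statements} and \S\ref{subsec:examples}.

\begin{mainthm}\
\begin{enumerate}
\item Call a planar page of a spinal open book \emph{$\Omega$-obstructing} if
at most one of its boundary circles lies on a spine component where $\Omega$
is not exact. Such a page excludes $\Omega$-fillings, unless $\Omega=0$ and the
open book is symmetric (Theorem~\ref{thm:obstruction}).
\item If there is no such page, then an $\Omega$-filling exists, provided there
is enough right-handed twisting along the spine components where $\Omega$ is
exact. The pages and the monodromy are otherwise arbitrary
(Theorem~\ref{thm:converse}).
\item For sufficiently twisted nonsymmetric sums of two or more open books,
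planar torsion, the vanishing of the ECH contact invariant and the absence of
strong fillings are equivalent. So are their fully separating, twisted and weak
counterparts (Corollary~\ref{cor:summed}).
\item An $S^1$-invariant contact structure with nonempty dividing set $\Gamma$
on a circle bundle over $\Sigma\ne S^2$ is weakly fillable if and only if every
component of $\Sigma\setminus\Gamma$ contains a curve that does not
separate~$\Sigma$ (Corollary~\ref{cor:bundles}).
\item Planar $1$-torsion is equivalent to Giroux torsion
(Theorem~\ref{thm:Giroux}).
\end{enumerate}
\end{mainthm}

Our fillings rest on a principle of Eliashberg and Thurston \cite{ET}: a closed
$2$-form that dominates both a positive and a negative contact structure makes
$[0,1]\times M$ into a weak filling of the two. Such pairs are closely tied to
taut foliations, see \cite{ET,Ms,MZ}, but we write them down directly. The
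positive structure is the supported one. The difficulty lies with the negative
one, since Stokes' theorem restricts its slope along the boundary of each page.
On a page of positive genus, a second order perturbation removes the
restriction. On a planar page it cannot be removed, and we instead make the
slope very negative along a spine component where $\Omega$ is not exact. This
can be done away from finitely many fibers, which is why two boundary circles
are needed.

The construction is carried out in \S\ref{sec:pairs}, and the results above are
proved in \S\ref{sec:proofs}.

\subsection{The obstruction and its converse}
\label{subsec:statements}

\subsubsection{Spinal open books}

We use the terminology of \cite[\S1.1]{LVW1}. A \emph{spinal open book} $\bB$
on a closed connected oriented $3$-manifold $M$ cuts $M$ along tori into a
\emph{spine} $M_\Sigma$ and a \emph{paper}~$M_P$. Each component $Z$ of the
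spine is an oriented circle bundle $p : Z\to S$ over a compact oriented surface
with boundary, its \emph{vertebra}. The paper carries a fibration
$\phi : M_P\to S^1=\RR/\ZZ$, whose fibers in each component of $M_P$ are
connected surfaces with boundary, the \emph{pages}. The oriented boundary of a
page is a union of fibers of~$p$.

A \emph{Giroux form} is a positive contact form $\lambda$ such that
$d\lambda>0$ on the interior of each page and the Reeb field is positively
tangent to the fibers of~$p$. Giroux forms exist and are unique up to homotopy.
Their kernels are said to be \emph{supported} by~$\bB$.

A \emph{spinal domain} is a compact connected submanifold $M_0\subset(M,\xi)$
on which $\xi$ is supported in this way, where the paper may now have further
boundary tori that make up~$\p M_0$. Along these the Reeb field is positively
tangent to the boundaries of the pages, and the characteristic foliation
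consists of closed meridians. The open book is \emph{symmetric} if
$\p M_0=\emptyset$, all pages are diffeomorphic, and for each $Z$ all pages have
the same number of boundary circles on~$Z$.

The \emph{summed open books} of \cite{W1} are the case in which each boundary
torus of $M_P$ meets a page in at most one circle and each vertebra is a disk
or an annulus. Disks correspond to \emph{binding} circles and annuli to
\emph{interface} tori. The components of $M_P$ correspond to the
irreducible subdomains, which we call \emph{pieces}.

\begin{defn}
Let $M_0\subset M$ be a spinal domain and $\Omega\in H^2(M;\RR)$. A spine
component $Z$ is \emph{$\Omega$-exact} if $\Omega|_Z=0$. A page is
\emph{$\Omega$-obstructing} if it has genus zero, is disjoint from $\p M_0$,
and all but at most one of its boundary circles lie on $\Omega$-exact
components.
\end{defn}

\begin{thm}
\label{thm:obstruction}
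Suppose the closed connected contact manifold $(M,\xi)$ contains a spinal
domain $M_0$ with an $\Omega$-obstructing page. Let $(W,\omega)$ be a connected
weak filling that has $(M,\xi)$ as one of its boundary components, with
$[\omega|_{TM}]=\Omega$. Then $\p W=M=M_0$, the open book is symmetric, and
$\Omega=0$.
\end{thm}

When \emph{all} boundary circles of the page lie on $\Omega$-exact components,
the statements about $\p W$, $M_0$ and symmetry are due to \cite{LVW1,LVW2},
and our proof uses their method. Allowing one exception is what makes the
condition sharp.

\subsubsection{The converse}

A \emph{twisting vector} $\nn$ assigns an integer $n_Z\ge0$ to each spine
component. For each $Z$, compose the monodromy with $n_Z$ right-handed Dehn
twists about a curve parallel to a page boundary circle that lies on~$Z$. We
denote the resulting open book by $\bB_\nn$ and the supported contact manifold
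by $(M_\nn,\xi_\nn)$. The pages, the vertebrae and their incidences are
unchanged. The following is our main result.

\begin{thm}
\label{thm:converse}
For every spinal open book $\bB$ on a closed connected $3$-manifold there is an
integer $n_0$ with the following property. Let $\nn$ be a twisting vector and
$\Omega\in H^2(M_\nn;\RR)$ a class such that
\begin{equation}
\label{eqn:twisted}
n_Z\ge n_0\quad\text{for every $\Omega$-exact spine component $Z$.}
\end{equation}
If no page is $\Omega$-obstructing, then $[0,1]\times M_\nn$ has a symplectic
form in the class $\Omega$ that makes it a weak filling of
$(M_\nn,\xi_\nn)\sqcup(-M_\nn,\xi')$ for some contact structure~$\xi'$. In
particular $(M_\nn,\xi_\nn)$ has an $\Omega$-filling.
\end{thm}

If no spine component is $\Omega$-exact, then \eqref{eqn:twisted} is vacuous
and we may take $\nn=0$. For example, the torus over a nonseparating curve in a
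vertebra is nonzero in $H_2(M;\RR)$. So \emph{a spinal open book whose
vertebrae all have positive genus, and which has no disk pages, supports a
weakly fillable contact structure whatever its monodromy}.

Theorems~\ref{thm:obstruction} and~\ref{thm:converse} together give a
criterion.

\begin{cor}
\label{cor:criterion}
Assume \eqref{eqn:twisted}. Then $(M_\nn,\xi_\nn)$ is a boundary component of a
connected weak filling with disconnected boundary that induces the class
$\Omega$ if and only if no page is $\Omega$-obstructing. If $\Omega\ne0$ or
$\bB$ is not symmetric, the same condition is necessary and sufficient for the
existence of an $\Omega$-filling. \qed
\end{cor}

\begin{remark}
Hypothesis \eqref{eqn:twisted} cannot be dropped, because every overtwisted
manifold is supported by an ordinary open book of positive genus. It is needed
even for summed open books without binding, see Remark~\ref{remark:left}.
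\end{remark}

\subsubsection{Planar torsion}

Recall from \cite{W1} that a \emph{planar $k$-torsion domain} is a connected
domain supported by a nonsymmetric summed open book, possibly with boundary,
that has at least two pieces. One of them, the \emph{planar piece}, must avoid
the boundary and have pages of genus zero with $k+1$ boundary circles. The
torsion is \emph{fully separating} if every interface torus meeting the planar
piece separates~$M$. We use these terms only in this original sense.

\begin{cor}
\label{cor:summed}
Let $\bB$ be a nonsymmetric summed open book with at least two pieces on a
closed connected $3$-manifold.
\begin{enumerate}
\item If $n_Z\ge n_0$ for all $Z$, the following are equivalent:
$\xi_\nn$ is strongly fillable; its untwisted ECH contact invariant is nonzero;
it has no planar torsion; no page of $\bB$ is planar.
\item If $n_Z\ge n_0$ at all binding circles and all separating interface tori,
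the following are equivalent: $\xi_\nn$ is weakly fillable; its ECH contact
invariant over $\ZZ[H_2(M_\nn)]$ is nonzero; it has no fully separating planar
torsion; every piece of $\bB$ with planar pages meets a nonseparating interface
torus.
\end{enumerate}
\end{cor}

A contact manifold has \emph{Giroux torsion} if it contains a copy of
$[0,2\pi]\times T^2$ with the contact structure
$\ker(\cos\zeta\,d\phi+\sin\zeta\,d\theta)$, where $\zeta$ is the coordinate on
the interval. In \cite{W1,W2} it is left open whether planar $1$-torsion can
occur without Giroux torsion. It cannot.

\begin{thm}
\label{thm:Giroux}
A closed contact $3$-manifold has planar $1$-torsion if and only if it has
Giroux torsion.
\end{thm}

\subsection{Circle bundles}
\label{subsec:examples}

Let $p:M\to\Sigma$ be an oriented circle bundle, of any Euler number, over a
closed connected oriented surface. Let $\xi_\Gamma$ be an $S^1$-invariant
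contact structure whose Legendrian fibers lie over a nonempty multicurve
$\Gamma\subset\Sigma$. By \cite[\S1.4]{LVW1}, $\xi_\Gamma$ is supported by a
spinal open book whose paper is a neighborhood of $p^{-1}(\Gamma)$, whose pages
are annuli, and whose vertebrae correspond to the components of
$\Sigma\setminus\Gamma$. The strong fillings are classified in
\cite[\S1.6]{LVW2}. They exist only if $\Sigma\setminus\Gamma$ consists of two
diffeomorphic components. For all other classes we have the following answer,
in which no twisting hypothesis appears.

\begin{cor}
\label{cor:bundles}\
\begin{enumerate}
\item For $\Omega\ne0$, the manifold $(M,\xi_\Gamma)$ has an $\Omega$-filling
if and only if $\Omega$ is nonzero on $p^{-1}(S)$ for every component $S$ of
$\Sigma\setminus\Gamma$.
\item Suppose $(\Sigma,\Gamma)$ is not a sphere with a single circle. Then
$(M,\xi_\Gamma)$ is weakly fillable if and only if every component of
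$\Sigma\setminus\Gamma$ contains a simple closed curve that does not
separate~$\Sigma$.
\end{enumerate}
\end{cor}

Weak fillability was proved in \cite[Theorem~5]{NW} when no component of
$\Gamma$ separates. Question~1 of that paper asks what happens on
$S^1\times\Sigma$ when $\Sigma\setminus\Gamma$ has a planar component and some
but not all components of $\Gamma$ separate. The answer is that a weak filling
exists unless some planar component has only separating boundary curves. For
another example, let $\Gamma$ be one curve that cuts $\Sigma$ into surfaces of
different positive genera. Then $\xi_\Gamma$ is weakly but not strongly
fillable, for every Euler number.

Massot \cite[\S1]{Mt}, following Giroux, showed that for essential $\Gamma$ and
$\Sigma$ of genus at least two, $\xi_\Gamma$ has no Giroux torsion unless two
components of $\Gamma$ are isotopic. On $S^1\times\Sigma$,
Theorem~\ref{thm:Giroux} gives the converse, because an annular component of
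$\Sigma\setminus\Gamma$ yields planar $1$-torsion \cite[\S1.3]{W1}.

\subsection{Outlook and open questions}

The one case in which Corollary~\ref{cor:criterion} does not decide the
existence of an $\Omega$-filling is that of $\Omega=0$ and a symmetric open
book with planar pages. There the fillings are governed by factorizations of
the monodromy \cite{LVW2,MRW}, and we add nothing to that theory. We also make
no attempt to find the best value of~$n_0$. Finally, our proof of
Theorem~\ref{thm:obstruction} does not compute any contact invariant, which
leaves the following.

\begin{question}
Let $\Omega\ne0$. Does an $\Omega$-obstructing page always force the ECH
contact invariant over $\ZZ[H_2(M)/\ker\Omega]$ to vanish?
\end{question}

\section{Contact pairs on spinal open books}
\label{sec:pairs}

\subsection{Technical background}
\label{subsec:background}

Fix a trivialization of the spine of $\bB$, with fiber coordinate
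$\theta\in S^1$. Near each torus $T\subset\p M_P$ choose positively oriented
coordinates
$$
(s,\phi,\theta)\in[-1,1]\times(\RR/m_T\ZZ)\times S^1,
$$
such that $\{s\le0\}$ is in the spine, $\{s\ge0\}$ is in the paper, and the
fibration of the paper is $\phi$ mod~$1$. Vertebrae are oriented by
$ds\wedge d\phi$ and pages by $d\theta\wedge ds$. For a spine component $Z$
with vertebra $S$ put $m_Z=\int_{\p S}d\phi>0$. We omit $p^*$ when pulling back
forms from~$S$.

The manifold $M_\nn$ has the same paper as $M$, with the same coordinates. Each
$Z$ is reglued along one of its boundary tori $T$, so that its fiber coordinate
there becomes $\theta+n_Z\phi/m_T$. We extend the coordinate $\theta$ of the
paper to the collars in~$Z$. Then for any $2$-form $\kappa$ on $S$ that vanishes
on a collar of $\p S$ and has integral $n_Z$, there is a connection form $\psi$
on $Z\subset M_\nn$ with
\begin{equation}
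\label{eqn:connection}
\psi=d\theta\ \text{ over the collar},\qquad d\psi=-\kappa.
\end{equation}
Indeed, subtract from the trivial connection a primitive of $\kappa$ that
equals $n_Z\,d\phi/m_T$ on the collar of $p(T)$ and vanishes on the other
collars.

\begin{lemma}
\label{lemma:Stokes}
Let $S$ be a compact connected oriented surface with nonempty boundary, $\nu$ a
$2$-form on $S$, and $b$ the germ along $\p S$ of a $1$-form with $db>\nu$. If
$\int_{\p S}b>\int_S\nu$, then $b$ extends over $S$ with $db>\nu$. The same
holds fiberwise on a bundle of such surfaces over $S^1$, and with all
inequalities reversed.
\end{lemma}
\begin{proof}
For any extension $b'$, the form $db'-\nu$ is positive near $\p S$ and has
positive integral. Choose a positive $2$-form with the same germ and the same
integral. The difference has a primitive supported in the interior, which we
add to~$b'$. In a bundle, a correction that works on one fiber works on nearby
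fibers, and corrections can be combined by a partition of unity on~$S^1$.
\end{proof}

\begin{lemma}
\label{lemma:supported}
Let $\xi$ be a positive contact structure that is $S^1$-invariant and
positively transverse to the fibers on the spine. Suppose that on the paper
$\xi=\ker(d\phi+\sigma)$, where $d\sigma>0$ on the pages and
$\sigma=u(s,\phi)\,d\theta$ with $u>0$ near $\p M_P$. Then $\xi$ is supported.
\end{lemma}
\begin{proof}
On the union of the spine with a thin collar $\{0\le s\le s_0\}$, let
$\lambda_0$ be the invariant contact form for $\xi$ with
$\lambda_0(\p_\theta)=1$. Since $\p_su<0$, there is an invariant function
$\tilde u>0$ that is constant on the spine, has $\p_s\tilde u<0$ for $s>0$, and
equals $u$ near $s=s_0$. The form $\lambda=\tilde u\lambda_0$ extends by
$d\phi+\sigma$. It is a Giroux form because
$\iota_{\p_\theta}d\lambda=-d\tilde u$.
\end{proof}

\subsection{An existence theorem}

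\begin{thm}
\label{thm:pair}
Given $\bB$, there is an $n_0$ such that the following holds whenever $\nn$ and
$\Omega$ satisfy \eqref{eqn:twisted} and no page is $\Omega$-obstructing. There
exist a positive contact form $\lambda_+$, a negative contact form $\lambda_-$
and a closed $2$-form $\omega_0$ on $M_\nn$ such that $\ker\lambda_+$ is
supported by $\bB_\nn$, $[\omega_0]=\Omega$, and
$\lambda_\pm\wedge\omega_0>0$.
\end{thm}

We treat the paper and the vertebrae separately and then assemble the pieces.

\subsubsection*{Boundary slopes on the paper}

The next lemma says that a page of positive genus imposes no condition on small
boundary slopes. It is a contact counterpart of the theorem of Kalelkar and
Roberts \cite{KaR} on foliations of surface bundles. The oscillating term is
modeled on Giroux's perturbation of the fibration of~$T^3$ \cite{Gi2}.

\begin{lemma}
\label{lemma:paper}
Fix a sign $\pm$. Let $b$ be the germ along $\p M_P$ of a $1$-form with
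$\pm db>0$ on the pages, and assume $\pm\int_{\p P}b>0$ for every \emph{planar}
page~$P$. Then there are an extension of $b$ over $M_P$ and a $1$-form $a$
vanishing near $\p M_P$ with
\begin{equation}
\label{eqn:ab}
d\phi\wedge da=0,\qquad \pm(d\phi\wedge db+a\wedge da)>0.
\end{equation}
One can take $a=0$ on any component of $M_P$ all of whose pages satisfy
$\pm\int_{\p P}b>0$. For small $\epsilon>0$, the form
$\lambda=d\phi+\epsilon a+\epsilon^2b$ satisfies $\pm\lambda\wedge d\lambda>0$.
\end{lemma}
\begin{proof}
Lemma~\ref{lemma:Stokes} handles the components on which $\pm\int_{\p P}b>0$,
with $a=0$. Any other component has a page $P$ of positive genus. Write it as
$(\RR\times P)/(t+1,z)\sim(t,\mu(z))$, with $\phi=t$.

For closed $1$-forms supported in the interior of $P$, put
$Q(u,v)=\int_Pu\wedge v$. Since the genus is positive, we can choose $u,v$ with
$Q(u,v)>0$. Let $V$ be the span of $u,v,\mu^*u,\mu^*v$. The open set
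$\{Q>0\}\subset V\times V$ is connected: it fibers with half-spaces as fibers
over the complement of $\ker Q|_V$, and this kernel has codimension at least
two. Join $(u,v)$ to $(\mu^*u,\mu^*v)$ in this set by a smooth path
$(u_t,v_t)$, $t\in[0,1]$, that is constant near its ends. Extend it to
$t\in\RR$ by $(u_{t+1},v_{t+1})=(\mu^*u_t,\mu^*v_t)$. For $k\in\ZZ$, the family
$$
a_t=\cos(2\pi kt)\,u_t+\sin(2\pi kt)\,v_t
$$
defines a $1$-form $a$ on the mapping torus with $da=dt\wedge\dot a_t$. Hence
$d\phi\wedge da=0$ and $a\wedge da=-d\phi\wedge a_t\wedge\dot a_t$. Moreover
$$
\int_Pa_t\wedge\dot a_t=2\pi k\,Q(u_t,v_t)+O(1)
$$
uniformly in $t$ and~$k$. If $\mp k$ is large, then
$\pm\big(\int_{\p P}b-\int_Pa_t\wedge\dot a_t\big)>0$ on every page, and
Lemma~\ref{lemma:Stokes} with $\nu=a_t\wedge\dot a_t$ gives \eqref{eqn:ab}.
Finally,
$\lambda\wedge d\lambda=\epsilon^2(d\phi\wedge db+a\wedge da)+O(\epsilon^3)$.
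\end{proof}

\subsubsection*{A vertebra with a repelling orbit}

Let $S$ be a vertebra and $\gamma$ an oriented simple closed curve in its
interior with $[\gamma]\ne0$ in $H_1(S;\RR)$. Choose a neighborhood
$A=[-2,2]\times S^1$ of $\gamma=\{x=0\}$, with positive coordinates $(x,y)$
such that $\p_y$ orients~$\gamma$. On $A$ put
$$
\alpha=x\,dy-dx,\qquad X=x\,\p_x+\p_y,\qquad H=x^2,
$$
so that $\iota_Xd\alpha=\alpha$. Every component of $S\setminus\gamma$ meets
$\p S$, so $S$ is obtained from $A$ by attaching $1$-handles. We attach them as
Weinstein handles. This extends $\alpha$, $X$ and $H$ over $S$ with the
following properties:
\begin{itemize}
\item $d\alpha>0$ and $\iota_Xd\alpha=\alpha$;
\item the zeros of $X$ are finitely many saddles, which are Morse critical
points of $H$ of index one, and $XH>0$ away from $\gamma$ and the saddles;
\item $H$ attains its maximum exactly on $\p S$.
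\end{itemize}
After an isotopy we may assume that $X$ is a positive multiple of $\p_s$ near
$\p S$. There we have
$$
\alpha=w(s,\phi)\,d\phi,\qquad w>0,\quad\p_sw>0,\qquad X=(w/\p_sw)\,\p_s.
$$

Let $U\subset S$ be the open set of points whose backward orbit enters the
interior of~$A$. The points of $\p S\setminus U$ lie on unstable separatrices
of the saddles, so they are finite in number. We call them \emph{exceptional}.
Extend $x$ to $U$ by the equation $Xx=x$. For $R\ge2$, the set $\{|x|\le R\}$
consists of the points that lie in $A$ after flowing backward for time
$\log(R/2)$. It is therefore compact and contains no saddle.

Divergences below are taken with respect to $d\alpha$. Inequality
\eqref{eqn:D} is the contact condition familiar from convex surface theory
\cite{Gi1}, with the negative sign.

\begin{lemma}
\label{lemma:vertebra}
For every $R>2$ there are a vector field $X_-$ and functions $f_1,f_2\ge0$ on
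$S$ such that:
\begin{enumerate}
\item $X_-=X$ near $\{|x|\le R\}\cup\p S$, and $X_-H>0$ away from $\gamma$ and
the saddles;
\item $\{f_1=0\}=\{|x|\le1\}$ and $\{f_2>0\}=\{|x|<R\}$;
\item for every $t>0$, the function $f=f_1-tf_2$ satisfies
\begin{equation}
\label{eqn:D}
Df:=X_-f-f\dv X_->0\quad\text{on $S$.}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Near each saddle choose coordinates with $H=\text{const}+z_1^2-z_2^2$. Put
$X_-=X-2\rho z_2\,\p_{z_2}$, where $\rho\ge0$ is a cutoff function that equals
$1$ near the saddle and has small support disjoint from
$\{|x|\le R\}\cup\p S$. Elsewhere put $X_-=X$. Then $X_-H=XH+4\rho z_2^2$,
which gives~(1), and $\dv X_-=-1$ at each saddle.

Let $f_2$ be a smooth nonincreasing function of $|x|$ that is constant near
$\gamma$ and positive exactly for $|x|<R$, extended by zero. On its support
$X_-=X$ has divergence $1$, so $-Df_2=f_2-Xf_2\ge f_2$.

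Let $\chi$ be a smooth nondecreasing function of $|x|$ on $A$ that vanishes
exactly for $|x|\le1$ and equals $1$ near $\p A$. Extend it by $1$, and put
$f_1=\chi e^{kH}$. Then $X_-\chi\ge0$ and
$$
Df_1=e^{kH}\big(X_-\chi+\chi\,(k\,X_-H-\dv X_-)\big).
$$
On the compact set $S\setminus\{|x|<1\}$, the function $X_-H$ is positive
except at the saddles, where it vanishes and $\dv X_-<0$. So for large $k$ we
have $Df_1\ge0$, strictly outside $\{|x|\le1\}$. Since $f_2>0$ on
$\{|x|\le1\}$, this proves~(3).
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:pair}}

Let $E$ be the union of the $\Omega$-exact spine components and $N$ the union
of the others. In each vertebra fix, once and for all, a finite set of
homologically nontrivial oriented simple closed curves that generates its first
homology and is closed under reversing orientations. The tori over these curves
generate $H_2(Z;\RR)$. So for each $Z\subset N$ we can select one of them,
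$\gamma_Z$, such that $\Omega$ is positive on $T_Z=p^{-1}(\gamma_Z)$, oriented
by the fiber followed by~$\gamma_Z$.

Only finitely many choices of $N$ and of the curves $\gamma_Z$ can arise. It
therefore suffices to find an $n_0$ that depends only on $\bB$ and these
choices. The conclusion involves only the cooriented kernels of $\lambda_\pm$,
so we will define these forms on the paper and on the spine separately, in such
a way that they match up to positive factors.

\smallskip
\textsl{Step 1: The paper, and the choice of $n_0$.}
Equip each vertebra of $N$ with the data $(\alpha,X,H)$ for the
curve~$\gamma_Z$. By isotopies near the boundary, arrange that all the
exceptional points, taken together, have distinct values of $\phi$ mod~$1$.
Then no page has more than one boundary circle over an exceptional point. By
hypothesis each planar page has at least two boundary circles on $N$, so it has
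one over~$U$. The set of pages is compact, so there is an $R>2$ such that each
planar page has a boundary circle over $\{|x|<R\}$. Apply
Lemma~\ref{lemma:vertebra} with this $R$ to each vertebra of~$N$.

Extend $w$ and $f=f_1-tf_2$ smoothly to small $s>0$, and define germs along
$\p M_P$ by
$$
b=\frac fw\,d\theta,\quad\sigma=\frac1w\,d\theta\quad\text{along $\p N$},
\qquad
b=e^s\,d\theta,\quad\sigma=e^{-s}\,d\theta\quad\text{along $\p E$}.
$$
Near $\p S$, inequality \eqref{eqn:D} says that $\p_s(f/w)>0$. Thus $db<0$ and
$d\sigma>0$ on the pages. The integral $\int_{\p P}b$ is a bounded term
independent of $t$, minus $t$ times the sum of the values of $f_2/w$ at the
boundary circles of $P$ on~$N$. On planar pages this sum is positive, and by
compactness it is bounded away from zero. Fix $t$ so large that
$\int_{\p P}b<0$ for every planar page.

Lemma~\ref{lemma:paper} with the negative sign now provides $a$ and $b$
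on~$M_P$. Lemma~\ref{lemma:Stokes} extends $\sigma$ with
$d\phi\wedge d\sigma>0$. Put
$$
\lambda_+=d\phi+\delta\sigma,\qquad
\lambda_-=d\phi+\epsilon a+\epsilon^2b\qquad\text{on $M_P$}.
$$
For small $\delta,\epsilon>0$ these are contact forms of the required signs,
and
\begin{equation}
\label{eqn:paperDom}
\lambda_\pm\wedge d\sigma>0.
\end{equation}
Fix such an $\epsilon$, and choose $n_0$ larger than $e\,m_Z/\epsilon^2$ for
all~$Z$. None of these choices depends on~$\nn$. The constant $\delta$ will be
decreased below, depending on~$\nn$.

\smallskip
\textsl{Step 2: Contact forms on the spine.}
For $Z\subset N$, choose $\psi$ as in \eqref{eqn:connection} with $\kappa\ge0$
supported in $\{1/2<x<1\}$. Note that $f<0$ on this set. Put
$\alpha_-=\iota_{X_-}d\alpha$ and
$$
\lambda_+=\alpha+\delta\psi,\qquad\lambda_-=\alpha_-+\epsilon^2f\psi .
$$
Near $\p Z$ these are $w$ times the forms of Step~1. For any function $g$ and
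vector field $Y$ on $S$ we have $(\iota_Yd\alpha)\wedge dg=-(Yg)\,d\alpha$.
Hence
\begin{align*}
\lambda_+\wedge d\lambda_+&=\delta\,\psi\wedge(d\alpha-\delta\kappa),\\
\lambda_-\wedge d\lambda_-&=-\epsilon^2\,\psi\wedge
\big(Df\,d\alpha+\epsilon^2f^2\kappa\big).
\end{align*}
The first is positive for small $\delta$, and the second is negative.

For $Z\subset E$, choose $\psi$ with $\kappa$ supported away from the collar
$\{-1\le s\le0\}$. Put $\lambda_\pm=\psi+\beta_\pm$, where on the collar
$$
\beta_+=\delta^{-1}e^{s}\,d\phi,\qquad\beta_-=\epsilon^{-2}e^{-s}\,d\phi.
$$
Again these match the forms of Step~1 up to positive factors. We have
$\lambda_\pm\wedge d\lambda_\pm=\psi\wedge(d\beta_\pm-\kappa)$, which has the
correct sign on the collar. Integrating over $\{s=-1\}$ gives
$$
\int\beta_-=\frac{e\,m_Z}{\epsilon^2}<n_Z=\int_S\kappa
<\frac{m_Z}{e\,\delta}=\int\beta_+
$$
for small~$\delta$. So Lemma~\ref{lemma:Stokes} extends $\beta_\pm$ over $S$
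with $\pm(d\beta_\pm-\kappa)>0$. This is the only use of \eqref{eqn:twisted}.

We now have a positive and a negative contact structure on $M_\nn$. The
positive one is supported, by Lemma~\ref{lemma:supported}.

\smallskip
\textsl{Step 3: An exact form that dominates away from the tori $T_Z$.}
We define two $1$-forms $\eta_1$ and~$\eta_2$. On the paper let
$\eta_1=\sigma+C\,d\phi$, where $C$ is a constant with $(C-1)m_Z>2n_Z$ for
all~$Z$. On the collars $\{-1\le s\le0\}$ in $E$ let
$\eta_1=u(s)\,d\theta+g(s)\,d\phi$, where
\begin{itemize}
\item $u'\le0\le g'$, and $u'$ and $g'$ have no common zero;
\item $(u,g)=(e^{-s},C)$ near $s=0$;
\item $u=2$ near $s=-1$, and $g(-1)=C-1$.
\end{itemize}
On these collars $\lambda_\pm=d\theta+g_\pm\,d\phi$ with $g_\pm>0$, so
$$
\lambda_\pm\wedge d\eta_1=(g'-g_\pm u')\,ds\wedge d\phi\wedge d\theta>0.
$$
By the choice of $C$ and Lemma~\ref{lemma:Stokes}, $\eta_1$ extends over the
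rest of $E$ as $2\psi+\beta_0$ with $d\beta_0>2\kappa$. There
$\lambda_\pm\wedge d\eta_1=\psi\wedge(d\beta_0-2\kappa)>0$.

Extend $\eta_1$ over $N$ so that it vanishes near the tori $T_Z$ and equals
$\alpha$ near the fibers over the saddles. At a saddle $f=f_1>0$, so both
$\lambda_+$ and $\lambda_-$ are positive on the fiber. Together with
\eqref{eqn:paperDom}, this shows that $\lambda_\pm\wedge d\eta_1>0$ on an open
set $\mathcal O$ containing $M_P$, $E$ and the fibers over the saddles.

On each vertebra of $N$ put $h=\exp\big(-1/(\max H-H)\big)$. This function
vanishes to infinite order on $\p S$, so $\eta_2=h\psi$ extends smoothly by
zero outside~$N$. On $N$,
\begin{align*}
\lambda_+\wedge d\eta_2&=\psi\wedge\big(-(Xh)\,d\alpha-\delta h\kappa\big),\\
\lambda_-\wedge d\eta_2&=\psi\wedge
\big(-(X_-h)\,d\alpha-\epsilon^2fh\kappa\big).
\end{align*}
In the interior of $S$, the functions $-Xh$ and $-X_-h$ are positive away from
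$\gamma_Z$ and the saddles. In particular they are positive on the support of
$\kappa$, where also $f<0$. So after a last decrease of $\delta$, both
$3$-forms are nonnegative everywhere. They are positive in the interior of $N$
away from the tori $T_Z$ and the fibers over the saddles.

Let $\mathcal O'$ be an open neighborhood of the tori $T_Z$ on which
$\eta_1=0$. On the compact complement of $\mathcal O\cup\mathcal O'$ we have
$\lambda_\pm\wedge d\eta_2>0$. Therefore $\eta=\eta_1+L\eta_2$, for a large
constant $L$, satisfies
\begin{equation}
\label{eqn:eta}
\lambda_\pm\wedge d\eta\ge0,\quad\text{with strict inequality outside }
\bigcup_{Z\subset N}T_Z .
\end{equation}

\smallskip
\textsl{Step 4: The class $\Omega$.}
Since $\Omega$ is positive on $T_Z$, it has a representative $\omega_1$ that
equals $c_Z\,\psi\wedge dy$ near each $T_Z$, with $c_Z>0$. There
$\alpha_-=\alpha=x\,dy-dx$, so
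$$
\lambda_\pm\wedge\omega_1=c_Z\,dx\wedge dy\wedge\psi>0.
$$
By \eqref{eqn:eta} and compactness, $\omega_0=\omega_1+K\,d\eta$ satisfies
$\lambda_\pm\wedge\omega_0>0$ everywhere when $K$ is large. \qed

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Fillability and nonfillability}

A boundary component of a symplectic $4$-manifold is \emph{weakly convex} if
the symplectic form is positive on some positive contact structure there. It is
a \emph{symplectic fibration} if it fibers over $S^1$ with closed symplectic
fibers. We use the following known results.

\begin{enumerate}
\item[(F1)] Any boundary component of either kind can be closed off by a
symplectic cap \cite{El2,Et}. For a fibration by spheres, the cap can be taken
to be $\DD^2\times S^2$ \cite{El2}. For a weakly convex component, it can be
taken to have $b_2^+\ge2$ (see \cite{KM2}).
\item[(F2)] If a closed connected symplectic $4$-manifold contains a smoothly
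embedded sphere of square zero that is nonzero in real homology, then
$b_2^+=1$. Indeed, if $b_2^+\ge2$, such a sphere makes all Seiberg--Witten
invariants vanish \cite[Lemma~5.1]{FS}, contradicting \cite{Ta1}.
\item[(F3)] Let $(M,\ker\lambda)$ be a weakly convex boundary component of
$(W,\omega)$, and let $\omega_1$ be a closed $2$-form on $M$ cohomologous to
$\omega|_{TM}$. Then $\omega$ extends symplectically over
$W\cup([0,\infty)\times M)$ so that it equals $\omega_1+d(t\lambda)$ for all
$t$ beyond some~$t_0$ \cite{NW,MNW}.
\item[(F4)] Suppose $(M,\xi)$ has an $\Omega$-filling and contains a spinal
domain $M_0$ with a planar page, all of whose boundary circles lie on
$\Omega$-exact spine components. Then $(M,\xi)$ is strongly fillable, $M_0=M$,
and the open book is symmetric \cite[\S\S1.2--1.3]{LVW2}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Take $\lambda_\pm$ and $\omega_0$ from Theorem~\ref{thm:pair}. For small
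$\tau>0$, the form $\omega_0+d(t\lambda_+)$ is symplectic on
$[-\tau,\tau]\times M_\nn$, and it is positive on $\ker\lambda_+$ and
nondegenerate on $\ker\lambda_-$ in every slice. The lower boundary is
$-M_\nn$, on which $\ker\lambda_-$ is a positive contact structure. With the
appropriate coorientation it is therefore weakly filled as well. Capping the
lower boundary by (F1) gives an $\Omega$-filling of $(M_\nn,\xi_\nn)$.
\end{proof}

The next lemma is the spine removal surgery of \cite{LVW1}, which generalizes
constructions in \cite{El2,W3}. We include a proof by symplectic cutting
\cite{Le}, to make clear that nothing is assumed about the spine components
that remain.

\begin{lemma}
\label{lemma:removal}
Let $(M,\xi)$ be a weakly convex boundary component of $(W,\omega)$, let
$M_0\subset M$ be a spinal domain, and let $E$ be a union of spine components
on which $\omega$ is exact. Form $M'$ from $M$ by deleting a neighborhood of
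$E$ and capping the adjacent boundary circles of the pages with disks. Then $W$
can be enlarged along $M$ to a compact symplectic manifold $(W',\omega')$ whose
new boundary is $M'$, such that:
\begin{enumerate}
\item each component of $M'$ that is fibered by closed capped pages is a
symplectic fibration, and the other components are weakly convex;
\item $\omega'$ and $\omega$ are cohomologous on the common part of $M'$
and~$M$;
\item $W'\setminus W$ contains a compact oriented surface whose boundary
consists of the centers of the capping disks and is positively transverse to
the capped pages.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E^+$ be the union of $E$ with its collars $\{0\le s\le1\}$. By uniqueness
of supported contact structures, we may assume that $\xi=\ker\lambda$, where
$\lambda$ is a Giroux form on $M_0$ that has the following standard form
on~$E^+$. It is $S^1$-invariant, and $f=\lambda(\p_\theta)>0$ is constant on
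$E$ and is given on all the collars by one function $f(s)$, with $f'(s)<0$ for
$s>0$.

Apply (F3) with a form $\omega_1$ that vanishes on $E^+$, and truncate at a
level $t=t_1$ with $t_1f(1/2)>t_0f(0)$. On $[t_0,t_1]\times E^+$ the free circle
action is Hamiltonian with moment map~$tf$. The level set $\{tf=t_1f(1/2)\}$
avoids $\{t=t_0\}$ and $\{s=1\}$, and it meets $\{t=t_1\}$ transversely along
$\{s=1/2\}$. Delete $\{tf>t_1f(1/2)\}$ and collapse the circle orbits in the
level set. This symplectic cut is $(W',\omega')$, and the quotient of the level
set is the surface in~(3).

On $M'$ we have $\omega'=\omega_1+t_1\omega_2$, where $\omega_2$ is induced by
$d\lambda$ and does not depend on~$t_1$. This gives~(2). The form $\omega_2$ is
positive on the interiors of the capped pages. As $t_1$ can be arbitrarily
large, it remains to find a positive contact form $\lambda'$ with
$\lambda'\wedge\omega_2>0$ on the components that have no closed pages.

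On these components every page has boundary, and $\lambda$ is positive along
it. Choose a thin collar of the boundary of the new paper on which
$\lambda(\p_\theta)>0$. By Lemma~\ref{lemma:Stokes}, there is a $1$-form
$\tilde\lambda$ that equals $\lambda$ on this collar and outside the paper,
with $d\tilde\lambda>0$ on the interiors of the pages. Let $\rho$ be $0$
outside the paper and near its boundary, be a nondecreasing function of $s$ on
the collar, and be $1$ on the rest of the paper. For
$\lambda'=\tilde\lambda+K\rho\,d\phi$,
\begin{align*}
\lambda'\wedge d\lambda'&=\tilde\lambda\wedge d\tilde\lambda
+K\big(\rho\,d\phi\wedge d\tilde\lambda+\lambda\wedge d\rho\wedge d\phi\big),\\
\lambda'\wedge\omega_2&=\tilde\lambda\wedge\omega_2
+K\rho\,d\phi\wedge\omega_2 .
\end{align*}
In each line the first term is positive on the collar and outside the paper.
The coefficient of $K$ is nonnegative everywhere, and positive where $\rho=1$.
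So a large $K$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $P$ be the obstructing page. Apply Lemma~\ref{lemma:removal} to the union
$E$ of the $\Omega$-exact components that meet~$P$. We claim that $M'$ contains
an embedded sphere $F$ with $\int_F\omega'\ne0$.

If $\p P\subset E$, take $F$ to be the capped page. Otherwise the capped page
is a disk, bounded by a fiber $p^{-1}(z)$ of a spine component $Z$ with
$\Omega|_Z\ne0$. Choose a simple closed curve $\gamma$ in the vertebra of $Z$
such that $\Omega$ is nonzero on the torus $p^{-1}(\gamma)$. Choose an embedded
arc from $\gamma$ to $z$ that meets $\gamma$ only at its initial point. The
annulus over this arc, together with the capped page, is a compressing disk for
the torus. Compression yields an embedded sphere $F$ homologous to the torus,
which proves the claim.

Since $F$ lies in an oriented hypersurface, it has square zero. By (F1) and
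(F2), $\p W'$ can have no weakly convex component. It follows that $\p W=M$. It
also follows that $\p P\subset E$, because otherwise the component of $M'$
containing $Z$ would be weakly convex. Now (F4) shows that $M_0=M$ and that the
open book is symmetric.

It remains to prove that $\Omega=0$. By symmetry, $E$ is the whole spine and
all pages are planar. Cap each component of $M'$ with $\DD^2\times S^2$ to
obtain a closed symplectic manifold~$\widehat W$, which has $b_2^+=1$ by (F2).
The caps are simply connected, so the surface in
Lemma~\ref{lemma:removal}(3) closes up to a cycle $C$ in
$\widehat W\setminus W$ with $C\cdot F\ne0$. As $F\cdot F=0$, the span of $[F]$
and $[C]$ has signature $(1,1)$, and its orthogonal complement is negative
definite. Any class coming from $H_2(M;\RR)$ lies in this complement and has
square zero. It therefore vanishes in $H_2(\widehat W;\RR)$, and so $\Omega=0$.
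\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:summed}]
In both parts, the first condition implies the second by \cite{KM1,Ta2}, as
explained in \cite[\S1]{W1}. The second implies the third by
\cite[Theorems~3 and~4]{W1}. If the fourth fails, then $M_\nn$ is itself a
planar torsion domain, fully separating in part~(2), so the third fails.

Suppose the fourth condition holds. In part~(1), Theorem~\ref{thm:converse}
gives a $0$-filling and hence a strong filling. In part~(2), choose $\Omega$
nonzero on every nonseparating interface torus, so that \eqref{eqn:twisted}
holds. Each component of the paper with planar pages then has a boundary torus
on which $\Omega$ is nonzero. Its boundary tori add up to zero in homology, so
it has at least two such tori. Thus no page is $\Omega$-obstructing, and
Theorem~\ref{thm:converse} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bundles}]
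All pages are annuli, and every spine component meets a page. So an
$\Omega$-obstructing page exists exactly when some spine component is
$\Omega$-exact. Part~(1) follows from Theorem~\ref{thm:obstruction} and from
Theorem~\ref{thm:converse} with $\nn=0$.

The torus over a simple closed curve is nonzero in $H_2(M;\RR)$ exactly when
the curve does not separate~$\Sigma$. If every component of
$\Sigma\setminus\Gamma$ contains such a curve, then a generic $\Omega$
satisfies the condition in~(1). Suppose instead that some component $S$
contains none. Then every class vanishes on $p^{-1}(S)$, so by~(1) any weak
filling is a $0$-filling. If one exists, then $\Sigma\setminus\Gamma$ consists
of two diffeomorphic components \cite[\S1.6]{LVW2}. Since $S$ is planar and
each of its boundary curves separates $\Sigma$, both components are disks. This
is the excluded case.
\end{proof}

\subsection{Planar 1-torsion and Giroux torsion}

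Let $M_0\subset(M,\xi)$ be a domain supported by a summed open book, possibly
with boundary. In this subsection $M_P$ is the complement in $M_0$ of standard
neighborhoods of the binding, the interface and~$\p M_0$, as in
\cite[\S2.2]{W1}. Each torus $T\subset\p M_P$ is joined to a binding circle, an
interface torus or a component of $\p M_0$ by a \emph{collar} $\{-1\le s\le0\}$
with coordinates $(s,\phi,\theta)$. At $s=-1$ the $\phi$-circles are the
meridians. They are collapsed at a binding circle. At an interface torus two
collars are glued by $(\phi,\theta)\mapsto(\text{const}-\phi,\theta)$. Near
$s=-1$, the contact structure has the form
\begin{equation}
\label{eqn:angle}
\ker\big(\cos\zeta(s)\,d\phi+\sin\zeta(s)\,d\theta\big),
\end{equation}
with $\zeta$ decreasing from $\zeta(-1)=\pi/2$. In the usual model $\zeta$
stays positive throughout the collar. The next lemma allows it to cross zero.

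\begin{lemma}
\label{lemma:thicken}
Assign a real number $c_T$ to each torus $T\subset\p M_P$. Assume that for each
planar page, the sum of the $c_T$ over its boundary circles is positive. Then
for small $\epsilon>0$, $\xi$ is isotopic to a contact structure that has the
form \eqref{eqn:angle} on each collar, with $\zeta$ decreasing from $\pi/2$ to
$\arctan(\epsilon^2c_T)$.
\end{lemma}
\begin{proof}
Extend the germ $(1-s)\,d\theta$ to a form $b_0$ on $M_P$ with
$d\phi\wedge db_0>0$. Apply Lemma~\ref{lemma:paper} with the positive sign to
the germs $(c_T-s)\,d\theta$, obtaining $a$ and~$b_1$. On components where all
$c_T$ equal $1$, take $a=0$ and $b_1=b_0$. For $\tau\in[0,1]$ put
$$
\lambda_\tau=d\phi+\epsilon\tau a
+\epsilon^2\big((1-\tau^2)b_0+\tau^2b_1\big).
$$
Then
$$
\lambda_\tau\wedge d\lambda_\tau=\epsilon^2\big[(1-\tau^2)\,d\phi\wedge db_0
+\tau^2(d\phi\wedge db_1+a\wedge da)\big]+O(\epsilon^3),
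$$
which is positive for all $\tau$ when $\epsilon$ is small.

Extend $\ker\lambda_\tau$ over the collars in the form \eqref{eqn:angle}, using
a smooth family of functions $\zeta_\tau$ that have $\zeta_\tau'<0$ for $s>-1$
and define $\xi$ near $s=-1$. Extend by $\xi$ outside~$M_0$. For $\tau=0$ the
angle is positive on each collar. So we can rescale the contact form there to
make its value on $\p_\theta$ critical at $s=-1$, with negative $s$-derivative
for $s>-1$. As in Lemma~\ref{lemma:supported}, this gives a Giroux form for the
summed open book. By the uniqueness statement in \cite[\S1.2.2]{W1}, the
structure for $\tau=0$ is isotopic to~$\xi$. By Gray's theorem, so is the one
for $\tau=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Giroux}]
Giroux torsion implies planar $1$-torsion by \cite[Corollary~3]{W1}. For the
converse, recall that every closed overtwisted manifold has Giroux torsion, by
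Eliashberg's classification (see the introduction of \cite{NW}).

Let $M_0$ be a planar $1$-torsion domain with planar piece~$Y$. The pages of
$Y$ are annuli. Since $M_0$ is connected and has another piece, one end of $Y$
is an interface torus shared with a different piece~$Y'$. Let $T_1$ be the
boundary torus of the paper of $Y'$ next to this interface. The other end of
$Y$ is either a binding circle or a second interface torus. In the latter case
let $T_2$ be the torus of $\p M_P$ next to it on the side away from~$Y$.

If the pages of $Y'$ are disks, then $M_0$ is a planar $0$-torsion domain, so
$\xi$ is overtwisted and we are done. Assume they are not. Set $c_{T_1}=-2$.
Set $c_T=1$ on $T_2$ and on both boundary tori of the paper of~$Y$. Set $c_T=3$
on all other tori. The hypothesis of Lemma~\ref{lemma:thicken} could fail only
if the pages of $Y'$ were annuli with boundary on $T_1\cup T_2$. In that case
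$M_0=Y\cup Y'$ would be symmetric, which is excluded. So the lemma applies.

The paper of $Y$ is a thickened torus. The coordinates $(\phi,\theta)$ of the
collar of $T_1$ extend across it, and its fibration is $-\phi$ up to a
constant. We can choose the extension so that the fiber coordinate at the far
end of $Y$ is $-\theta+k\phi$ for some $k\in\ZZ$. On the paper of $Y$, choose
the form $b_0$ in the proof of the lemma to be $u(r)\,d\theta+v(r)\,d\phi$.
Here $r$ is the interval coordinate, and $u$ decreases from $1$ to~$-1$.

Now consider the union of the collar of $T_1$, the piece $Y$, and the collar of
$T_2$ if there is one. On this region the new contact structure is
$\ker(\cos\zeta\,d\phi+\sin\zeta\,d\theta)$, where $\zeta$ depends only on the
interval coordinate and increases as we move away from~$T_1$. It starts at
$-\arctan(2\epsilon^2)$, equals $\pi/2$ at the first interface, and equals
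$\pi$ where $u=0$. After that it stays in $(\pi,2\pi)$, because the contact
form is negative on~$\p_\theta$.

If the far end of $Y$ is a binding circle, then the region is a solid torus in
which the contact planes turn by more than $\pi$ along each radius. Hence $\xi$
is overtwisted. Otherwise the region is a thickened torus ending at~$T_2$,
where the contact form is $d\phi+\epsilon^2(-d\theta+k\,d\phi)$. The final
angle is then $2\pi-\epsilon^2+O(\epsilon^4)$. For small $\epsilon$ the total
rotation is
$$
2\pi+\epsilon^2+O(\epsilon^4)>2\pi.
$$
So the region contains a full turn that begins at a rational slope. After an
integral linear change of $(\phi,\theta)$, this is a Giroux torsion domain.
\end{proof}

\begin{remark}
\label{remark:left}
Suppose the pages on both sides of an interface torus have positive genus. Set
$c_T=-1$ on the two adjacent tori and $c_T=1$ elsewhere, and fix $\epsilon$ as
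in Lemma~\ref{lemma:thicken}. Performing $k$ \emph{left-handed} boundary twists
on one side changes only the gluing of that collar to the paper. The boundary
value of $\lambda_\tau$ there becomes
$(1+k\epsilon^2c)\,d\phi+\epsilon^2c\,d\theta$, where $c=1-2\tau^2$. Its angle
stays in $(-\pi,\pi/2)$, so the proof of the lemma applies with the
same~$\epsilon$. For $\tau=1$ the angle tends to $-\pi$ as $k\to\infty$, and the
total rotation across the two collars tends to $2\pi+\arctan(\epsilon^2)$.
Thus for large $k$ there is Giroux torsion along the interface. If the
interface separates, there is no weak filling. This shows that twisting at
separating interface tori cannot be omitted from Theorem~\ref{thm:converse},
even when no page is planar.
\end{remark}

\end{document}
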